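\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Res}{\mathcal R}
\newcommand{\Dr}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\mes}{\operatorname{mes}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}
\title{On the complete asymptotic expansion of the phase at a resonance in slow-fast Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a slow-fast Hamiltonian system, the slow motion may drive the frequency of the fast phase to zero. Gao, Neishtadt and Okunev found the phase at such a resonance with an error $O(\sqrt\eps)$, up to a logarithm, under a genericity condition. For smooth systems we obtain the complete asymptotic expansion in powers of $\sqrt\eps$ and $\eps\ln\eps$, and we calculate its first two corrections. With one more logarithmic variable, the expansion remains valid up to the separatrices of the resonant pendulum. Under the same genericity condition it determines the phase with an error $O(\eps^r)$ outside a set of measure $O(\eps^r)$, for every $r$. Without any genericity condition, the error of the principal term exceeds $s\sqrt\eps$ only on a set of measure $O(s^{-2})$, and this bound is sharp.
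\end{abstract}

\section{Introduction}

Many problems of mechanics and plasma physics involve a rapidly rotating phase whose frequency depends on slowly changing variables. Let $\eps$ be the ratio of the two speeds. When the frequency passes through zero (a resonance), the slow variables jump by an amount $\sim\sqrt\eps$ that depends on the phase at that moment \cite{Chir,KC,Nei}. To predict the jump, one must find this phase from data given $\sim1/\eps$ revolutions earlier. High accuracy matters here. An error $\sqrt\eps$ in the phase produces an error $\eps$ in the jump, and hence an error of order one in the phase at the next resonance.

A convenient unknown is the pseudophase, a function of the phase introduced by Neishtadt \cite{Nei}. A heuristic formula for it was proposed by Artemyev, Neishtadt and Vasiliev \cite{ANV}. The closest earlier work is that of Gao, Neishtadt and Okunev \cite{GNO}. They justified this formula under a genericity condition, outside a set of measure $O(\eps^r)$, with an error $\sqrt\eps$ times a logarithm. They also found that the order $\sqrt\eps$ is optimal for that formula. Near a saddle of the resonant pendulum, their accuracy for the phase itself is $O(\eps^{1/4}|\ln\eps|^{1/2})$. For quasi-linear systems, where the frequency does not depend on the action and there are no separatrices, terms of orders $\sqrt\eps$ and $\eps\ln\eps$ are given by Neishtadt and Su \cite{NS}. Related studies concern the phase in dissipative systems \cite{BH} and the statistics of repeated passages \cite{Dol}.

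In this paper we obtain all orders of the asymptotics for the nonlinear problem of \cite{GNO}. Away from separatrices this needs no genericity condition, and the first two corrections are explicit (Theorem \ref{th2}). Near a non-degenerate separatrix we obtain a uniform expansion, which determines the phase up to any power of $\eps$ (Theorem \ref{th3}). We also bound the distribution of the error of the principal term, with and without genericity (Theorem \ref{th1}). There are two restrictions. We assume infinite smoothness, whereas \cite{GNO} assumes three derivatives. Near degenerate separatrices, which \cite{GNO} excludes, we have only Theorem \ref{th1}.

\medskip
Sections \ref{s_out} and \ref{s_ass} describe the problem and the assumptions, and Section \ref{s_main} states the results. Sections \ref{s_exp} and \ref{s_pre} prepare the proofs of the theorems, which are in Section \ref{s_proof}. Section \ref{s_ex} contains a comparison with numerical data and examples of sharpness. The preliminary lemmas are proved in Section \ref{s_lem}.

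\section{Outline of the problem}\label{s_out}

Let $z=(y,x)\in\R^{2n}$ and $w=(I,z)$. Consider the Hamiltonian
\[
H=H_0(I,z)+\eps H_1(I,\vfi,z,\eps),
\]
$2\pi$-periodic in $\vfi$, with conjugate pairs $(I,\vfi)$ and $(y,\eps^{-1}x)$. Put $\omega_0=\p_IH_0$ and $\{A,B\}=A_x\cdot B_y-A_y\cdot B_x$. The equations of motion are
\begin{equation}\label{sys}
\dot I=-\eps\,\p_\vfi H_1,\qquad \dot\vfi=\omega_0+\eps\,\p_IH_1,\qquad \dot z=\eps\{z,H\}.
\end{equation}
We treat $\vfi$ as a real variable. The resonant surface is $\Res=\{\omega_0=0\}$. In the averaged system $I$ is constant and $dz/d\tau=\{z,H_0\}$, where $\tau=\eps t$. The derivative along its solutions is $L=\{\,\cdot\,,H_0\}$.

Take an initial point $(w_0,\vfi_0)$ at $t=0$. Let the averaged solution reach $\Res$ at $\tau=\tau_*$, $z=z_*$. Let the exact solution reach $\Res$ for the first time at $\tau=\tau_e$, $z=z_e$, $\vfi=\vfi_e$. We want to express $\vfi_e$ through the initial point.

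\section{Formulation of assumptions}\label{s_ass}

The system is defined for $w$ in an open set $D$, and $w_0$ ranges over a compact set $D_0\subset D$. The following conditions are assumed throughout. Apart from the smoothness, they are those of \cite{GNO}, with the same choice of signs.
\begin{enumerate}[label=\Alph*)]
\item $H_0$ and $H_1$ are $C^\infty$ in all arguments, for $0\le\eps\le\eps_1$.
\item $\Res$ is a graph $I=a(z)$, and $\alpha(z)=\p_I\omega_0|_\Res>0$.
\item $b(z)=\{a,H_0\}|_\Res>0$.
\item $\omega_0>0$ on $D_0$, and all averaged solutions starting in $D_0$ reach $\Res$ within $D$.
\end{enumerate}
Angle brackets denote the average over $\vfi$. Write $H_1|_{\eps=0}=\mathcal H_1(w)+h(w,\vfi)$ with $\langle h\rangle=0$, and let $\omega_1=\p_I\mathcal H_1$. Denote
\begin{gather*}
g(\vfi,z)=\frac{h|_\Res}{b},\qquad f(\vfi,z)=\vfi+g(\vfi,z),\\
\Dr=\{\,\cdot\,,H_0(a(z),z)\},\qquad \beta=\alpha b,\qquad \gamma=\tfrac12\,\Dr\ln(\alpha/b).
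\end{gather*}
Thus $f$ is the potential of the resonant pendulum, and $\Dr$ is the derivative along the resonant flow.

We call a pair $(E,z)$ a \emph{level}, and put $\vfi_+(E,z)=\inf\{\vfi:f(\vfi,z)>E\}$. Consider the critical points $\vfi\le\vfi_+$ of $f(\cdot,z)$ at which $f=E$. If there are none, the level is \emph{regular}. If there is exactly one, $\vfi_c$, and it is non-degenerate, we speak of a \emph{separatrix level}. Then $\vfi_c$ is a maximum, and $\vfi_+>\vfi_c$ is the far end of a separatrix loop. In both cases $f_\vfi(\vfi_+,z)>0$. The next condition follows from the genericity condition of \cite{GNO}. It is used only where we say so.
\begin{enumerate}[label=\Alph*),start=5]
\item Every level $(E,z_*)$ is either regular or a separatrix level.
\end{enumerate}

Everywhere $\eps$ is sufficiently small. Positive constants $C,c$ and the constants in $O(\cdot)$ and $\asymp$ depend neither on $\eps$ nor on the initial point. The symbol $\tau_1$ denotes a sufficiently small positive constant. In Theorem \ref{th3} it depends on the level and on the order of the expansion. Measures of sets of initial points are taken in $D_0\times\R/2\pi\mathbb Z$.

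\begin{proposition}\label{prop}
We have $\tau_e\ge\tau_*-C\sqrt\eps$. For $1\le s\le\tau_1/\sqrt\eps$, let $\cV(s)$ be the set of initial points whose solutions have not reached $\Res$ by the slow time $\tau_*+s\sqrt\eps$. Then $\mes\cV(s)\le Cs^{-2}$. Under condition E), $\mes\cV(s)\le Ce^{-cs}$.
\end{proposition}

Our exceptional set is $\cV=\cV(\tau_1/\sqrt\eps)$. Its measure is $O(\eps)$ in general, and $O(e^{-c/\sqrt\eps})$ under condition E).

\section{Formulas for the phase at the resonance}\label{s_main}

As in \cite{Nei,GNO}, the pseudophase $\Xi$ is defined by $2\pi\Xi=f(\vfi_e,z_*)$. Put
\[
\Theta_0(w)=\int\omega_0\,d\tau,\qquad \Theta_1(w)=\int\big(\omega_1+\{\Theta_0,\mathcal H_1\}\big)\,d\tau,
\]
where the integrals are taken along the averaged solution from $w$ to $\Res$. Let
\begin{equation}\label{Phi}
\Phi=\vfi+\eps^{-1}\Theta_0+\Theta_1+Kh,\qquad K=\p_I\Theta_0/\omega_0,
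\end{equation}
and let $\Phi_0$ be the value of $\Phi$ at the initial point.

Up to $O(\eps)$, the number $\Phi_0$ is the principal term for $2\pi\Xi$ in \cite{GNO}. Indeed, that term is $\vfi_0+\eps^{-1}\Theta$, where $\Theta$ is the integral of $\omega_0+\eps\omega_1$ along the flow of $H_0+\eps\mathcal H_1$ up to $\Res$. The equations $\{\Theta,H_0+\eps\mathcal H_1\}=-\omega_0-\eps\omega_1$ and $\Theta|_\Res=0$ give $\Theta=\Theta_0+\eps\Theta_1+O(\eps^2)$. In \cite{GNO} this function is evaluated at $(I_0+\eps h/\omega_0,z_0)+O(\eps^2)$, which accounts for the term $Kh$.

\begin{theorem}\label{th1}
For initial points outside $\cV$,
\[
|2\pi\Xi-\Phi_0|\le C\big(\sqrt\eps+|\tau_e-\tau_*|\big).
\]
For $s\ge1$, those of them with $|2\pi\Xi-\Phi_0|>s\sqrt\eps$ have measure at most $Cs^{-2}$. In particular, the mean error is $O(\sqrt\eps)$. Under condition E) this measure is at most $Ce^{-cs}$.
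\end{theorem}

Adding $2\pi$ to $\vfi_0$ adds $2\pi$ to $\Phi_0$, $\vfi_e$ and $2\pi\Xi$. So the conditions on $\Phi_0$ below are needed only modulo $2\pi$.

\begin{theorem}\label{th2}
Let $(\Phi_0,z_*)$ belong to a fixed compact set of regular levels. Then the solution reaches $\Res$. There are smooth functions $Q_{jl}(E,w,\vfi)$, independent of $\eps$, such that for every $N$
\begin{equation}\label{series}
2\pi\Xi=\Phi_0+\sum_{1\le j+2l\le N}\eps^{j/2}(\eps\ln\eps)^l\,Q_{jl}(\Phi_0,w_0,\vfi_0)+O\big(|\sqrt\eps\ln\eps|^{N+1}\big).
\end{equation}
The values $\vfi_e,z_e,\tau_e$ have expansions of the same form, with principal terms $\vfi_+=\vfi_+(\Phi_0,z_*)$, $z_*$, $\tau_*$. With all functions taken at $z=z_*$,
\begin{align}
Q_{10}&=\int_{-\infty}^{\vfi_+}\frac{\Dr g(\vfi)+\Dr g(\vfi_+)\,g_\vfi(\vfi)-\gamma\,g(\vfi)f_\vfi(\vfi)}{\sqrt{2\beta\,(\Phi_0-f(\vfi))}}\,d\vfi,\label{Q10}\\
Q_{01}&=\frac14\,\big(b^{-1}\Dr\big)^2\Big(\frac{b\,\langle g^2\rangle}{\alpha}\Big).\label{Q01}
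\end{align}
\end{theorem}

In particular,
\[
\vfi_e=\vfi_++\frac{\sqrt\eps\,Q_{10}+\eps\ln\eps\;Q_{01}}{f_\vfi(\vfi_+,z_*)}+O(\eps).
\]
Regular levels form an open set, which has full measure by Sard's theorem. Also, $\Phi_0$ changes monotonically at a rate $\asymp1/\eps$ when $w_0$ moves along an averaged trajectory. Hence Theorem \ref{th2} covers all initial points except a set of arbitrarily small measure, with no genericity condition.

Near a separatrix level, let $\vfi_c(z)$ be the continuation of the maximum, and put
\[
E_c(z)=f(\vfi_c(z),z),\qquad \lambda(z)=\sqrt{\beta\,|f_{\vfi\vfi}(\vfi_c(z),z)|}.
\]
The function $\nu$ in the next theorem measures the distance from the unstable manifold of the perturbed saddle.

\begin{theorem}\label{th3}
Let $(E^0,z^0)$ be a separatrix level, and let $N\ge1$. There are a compact neighbourhood $\mathcal U$ of the two points $(\vfi_c,z^0)$, $(\vfi_+,z^0)$, a function $\nu(\vfi,z,\sqrt\eps)$, and vector functions $V_{jlm}(\vfi,z)$, $U_k(w,\vfi)$, all of any prescribed finite smoothness, with the following properties. Consider initial points outside $\cV$ for which $(\Phi_0,z_*)$ lies in a sufficiently small fixed neighbourhood of $(E^0,z^0)$.

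(a) The point $(\vfi_e,z_e)$ belongs to $\mathcal U$, and the value $\nu_e$ of $\nu$ at this point is positive. The triple $(\vfi_e,z_e,\tau_e)$ satisfies the system
\begin{multline}\label{unif}
\big(f(\vfi,z),\,z,\,\tau\big)-\sum_{j=1}^N\eps^{j/2}\sum_{2l+m\le j}V_{jlm}(\vfi,z)\ln^l\eps\,\ln^m\nu\\
=(\Phi_0,z_*,\tau_*)-\sum_{1\le k\le N/2}\eps^kU_k(w_0,\vfi_0)
\end{multline}
with an error $O(|\sqrt\eps\ln(\eps\nu_e)|^{N+1})$. The initial points with $\nu_e<\eta$ have measure $O(\eta)$.

(b) With $\Dr g$, $\vfi_c$ and $\lambda$ taken at $z=z_*$,
\begin{equation}\label{log}
2\pi\Xi=\Phi_0+\sqrt\eps\,\frac{\Dr g(\vfi_e)-\Dr g(\vfi_c)}{\lambda}\,\ln\nu_e+O\big(\sqrt\eps+\eps\ln^2\nu_e\big).
\end{equation}

(c) Let $r\ge1$, and let $N$ be large enough in terms of $r$. Regard \eqref{unif} as an exact system for $(\vfi,z,\tau)$, with $(\vfi,z)\in\mathcal U$ and $\nu\ge\eps^r$. Except for initial points of measure $O(\eps^r)$, it has a root with the least $\tau$, and any such root equals $(\vfi_e,z_e,\tau_e)+O(\eps^r)$.
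\end{theorem}

Under condition E), finitely many neighbourhoods from Theorems \ref{th2} and \ref{th3} cover all levels modulo $2\pi$. Thus, for every $r$, the phase is determined with an error $O(\eps^r)$ outside a set of measure $O(\eps^r)$.

\medskip
{\bf Remark.} Formula \eqref{log} shows where a logarithmic loss occurs. If $\vfi_e$ is near $\vfi_c$, then $\vfi_e-\vfi_c(z_e)=O(\nu_e+\sqrt\eps)$ by Lemma \ref{l_near}, and the logarithmic term is absorbed in the remainder. If $\vfi_e$ is near the far end of the loop, this term is present in general. In Theorem 1 of the arXiv version of \cite{GNO}, the logarithm is taken of the distance from $\vfi_e$ to the maxima of $f$, so it stays bounded in the second case. The example of Section \ref{s_exlog} shows that this point of the statement needs a correction. With $|\ln\eps|$ in place of that logarithm, the estimate follows from Theorem \ref{th1}.

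\medskip
The scheme of the proof is as follows. The function $\Phi$ is smooth across the resonant surface, equals $f$ on it, and has derivative $O(\eps)$ everywhere. It refines the auxiliary function used in \cite{GNO}. Its change along a solution is found from a linear equation, which we solve to any order in three overlapping zones: far from the resonance, in the region of fast rotation of the pendulum, and along the last arc of the pendulum trajectory. This is the classical matching of outer and inner expansions \cite{KC}, applied to first integrals instead of solutions.

\section{Expansion near the resonant surface}\label{s_exp}

On $\Res$ the $z$-gradient of $H_0$ equals the gradient of $H_0(a(z),z)$. Therefore every smooth function $\chi$ satisfies
\begin{equation}\label{id}
\Dr(\chi|_\Res)=(L\chi+b\,\p_I\chi)|_\Res.
\end{equation}
In particular, $L\omega_0=-\beta<0$ on $\Res$, so an averaged trajectory meets $\Res$ at most once. Let $G$ be the union of the trajectories that meet it. For $w\in G$, let $\rho(w)$ be the signed slow time needed to reach $\Res$, and let $\zeta(w)$ be the value of $z$ at that moment. Then $(\rho,\zeta)$ are smooth coordinates in $G$, and
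\[
L=-\p_\rho,\qquad \omega_0=\rho\,\Omega,\quad\Omega>0,\quad\Omega|_\Res=\beta,\qquad \Theta_0=\tfrac12\beta\rho^2+O(\rho^3).
\]
Hence $\p_I\Theta_0$ vanishes on $\Res$, and $K$ and $\Phi$ are smooth in $G$. Fix a compact neighbourhood $G'\subset G$ of the averaged arcs that lead from $D_0$ to $\Res$. We choose it to contain, with each of its points, the arc joining that point to $\Res$.

The derivative along \eqref{sys} is
\[
\frac d{dt}=\omega_0\p_\vfi+\eps Y,\qquad Y=L+\p_IH_1\,\p_\vfi-\p_\vfi H_1\,\p_I+\eps\{\,\cdot\,,H_1\}.
\]
Introduce the vector $u=(\Phi,\zeta,\tau+\rho)$. Its initial value is $u(0)=(\Phi_0,z_*,\tau_*)$.

\begin{lemma}\label{l_u}
We have $\dot u=\eps R(w,\vfi,\eps)$, where $R=(R^\Phi,R^\zeta,R^\tau)$ is smooth for $w\in G$ and periodic in $\vfi$. The function $R_0=R|_{\eps=0}$ has zero average. On $\Res$ we have $u=(f,z,\tau)$, and $R_0$ equals
\[
R_*=\big(\Dr g-\gamma gf_\vfi,\ -g_\vfi\,\Dr z,\ -g_\vfi\big).
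\]
\end{lemma}

{\bf Proof.} Since $L\zeta=0$ and $L\rho=-1$, we get $R_0^\zeta=-h_\vfi\zeta_I$ and $R_0^\tau=-h_\vfi\rho_I$. By \eqref{id}, on $\Res$ we have $\zeta_I=\Dr z/b$, $\rho_I=1/b$ and $\p_I\Theta_1=\omega_1/b$.

The terms of order one in $\dot\Phi$ are $\omega_0+L\Theta_0-h_\vfi\p_I\Theta_0+K\omega_0h_\vfi=0$. Using $L\Theta_1=-\omega_1-\{\Theta_0,\mathcal H_1\}$, we find the next order:
\[
R_0^\Phi=h_I+\{\Theta_0,h\}+L(Kh)+(K\omega_1-\p_I\Theta_1)h_\vfi-K_Ihh_\vfi-\p_I\Theta_0\,\p_\vfi\p_\eps H_1|_{\eps=0}.
\]
Each term has zero average.

To find $K$ near $\Res$, put $\sigma=I-a(z)$ and write $\omega_0=\alpha\sigma+\alpha_1\sigma^2+\dots$, $\Theta_0=\vartheta_2\sigma^2+\vartheta_3\sigma^3+\dots$, with coefficients depending on $z$. As $\{a,\sigma\}=0$, we have $L\sigma=-b+O(\sigma^2)$. The equation $L\Theta_0=-\omega_0$ gives $2b\vartheta_2=\alpha$ and $3b\vartheta_3=\alpha_1+\Dr\vartheta_2$. Therefore
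\[
K=1/b+\gamma\sigma/b^2+O(\sigma^2).
\]
So $Kh=g$ and $\Phi=f$ on $\Res$. There \eqref{id} gives $L(Kh)=\Dr g-\gamma g-h_I$, and $K_Ihh_\vfi=\gamma gg_\vfi$. The terms of $R_0^\Phi$ containing $\Theta_0$ or $K\omega_1-\p_I\Theta_1$ vanish on $\Res$. This proves the lemma. \hfill$\square$

\medskip
Put $\mu=\sqrt\eps$, $p=\rho/\mu$ and $\theta=(\tau-\tau_*)/\mu$. With a prime for $d/d\theta$, the system becomes
\begin{equation}\label{inner}
p'=-1+R^\tau,\qquad \vfi'=p\,\Omega+\mu\,\p_IH_1,\qquad \zeta'=\mu R^\zeta,
\end{equation}
and $u'=\mu R$. The functions on the right are taken at $\rho=\mu p$, $\eps=\mu^2$. Denote the vector field \eqref{inner} by $X=X_0+\mu X_1+\dots$. The coefficients of $X_i$ are polynomials in $p$. In $G'$ the Taylor remainder of order $i$ is $O(\mu^i(1+|p|)^{i+1})$. The field $X_0$ is the usual pendulum-like system \cite{AKN,Chir},
\[
p'=-f_\vfi(\vfi,\zeta),\qquad\vfi'=\beta(\zeta)p,\qquad\zeta'=0.
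\]
It has the first integral $E=\frac12\beta p^2+f$. From \eqref{Phi} and $\Theta_0\asymp\rho^2$ we get
\begin{equation}\label{PhiE}
cp^2-C\le\Phi-\vfi\le Cp^2+C\ \text{ in }G',\qquad \Phi=E+O(\mu)\ \text{ for bounded }p.
\end{equation}
The last estimate holds with derivatives.

\section{Preliminary estimates}\label{s_pre}

Denote the right-hand side of \eqref{unif} by $u_N$, and put $\Delta_N=|\mu\ln\eps|^{N+1}$. Let $p_0$ be a sufficiently large constant.

\subsection{Motion at distances greater than $\sim\sqrt\eps$ from the resonance}

\begin{lemma}\label{l_appr}
Every solution reaches $p=p_0$, for the first time at some $t=t_1$. For $t\le t_1$ it stays in $G'$, and
\[
u-u(0)=O(\mu),\qquad \theta=-p+O(1),\qquad \int_{t=0}^{t=t_1}p^{-2}\,d\theta=O(1).
\]
From $t_1$ until the slow time $\min(\tau_e,\tau_*+\tau_1)$ it stays in $G'$, and
\begin{equation}\label{drift}
u-u(0)=O\big(\mu(1+|\theta|)\big).
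\end{equation}
\end{lemma}

\begin{lemma}\label{l_far}
There are functions $U_k(w,\vfi)$, smooth for $\rho>0$, and polynomials $W_j$ in $\ln\eps$ of degree at most $j/2$, whose coefficients are smooth functions of $(p,\vfi,\zeta)$ for $p\ge p_0$, with the following property. For every $N$, at all moments $t\le t_1$ with bounded $p$,
\[
u-\sum_{j=1}^N\mu^jW_j=u_N+O(\Delta_N).
\]
Moreover, $W_1=\int_{-\infty}^0R_*\,d\theta$ along the trajectory of $X_0$ that ends at $(p,\vfi,\zeta)$. The coefficient of $\ln\eps$ in $W_2$ is $(Q_{01}(\zeta),0,0)$, with $Q_{01}$ given by \eqref{Q01}.
\end{lemma}

\subsection{Motion along the last arc}

Fix a regular or separatrix level $(E^0,z^0)$. Choose $\vfi_1$ so that $E^0-f(\vfi,z^0)>\beta(z^0)p_0^2$ for all $\vfi\le\vfi_1$. Consider the arc
\[
\Gamma=\{E=E^0,\ \zeta=z^0,\ p\ge0,\ \vfi_1\le\vfi\le\vfi_+\}.
\]
Let $\Sigma$ be a small piece of the section $\vfi=\vfi_1$ around the left end of $\Gamma$. The functions $E,\zeta$ are coordinates on $\Sigma$. For a separatrix level, $\Gamma$ consists of an incoming separatrix, the saddle $(0,\vfi_c,z^0)$, and an outgoing separatrix. In this case put $\lambda_0=\lambda(z^0)$.

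\begin{lemma}\label{l_near}
For every $N$ there are a small compact neighbourhood $\cW$ of $\Gamma$, functions $\nu,\kappa$ of $(p,\vfi,\zeta,\mu)$, and functions $V_{jlm}(p,\vfi,\zeta)$, of any prescribed finite smoothness, with the following properties.

(a) $X\nu=\kappa\nu$, and $\nu=1$ on $\Sigma$. The sums $V_j=\sum_{2l+m\le j}V_{jlm}\ln^l\eps\ln^m\nu$ equal $W_j$ on $\Sigma$. Where $\nu>0$,
\begin{equation}\label{XV}
X\sum_{j=1}^N\mu^jV_j=\mu R+O\big(\mu^{N+1}|\ln(\eps\nu)|^N\big).
\end{equation}

(b) For a regular level, $\nu\equiv1$, and the $V_j$ are $C^\infty$ and independent of $N$. The formulas of Lemma \ref{l_far} for $W_1,W_2$ hold for $V_1,V_2$.

(c) For a separatrix level, set $\mu=0$. Then the zero set of $\nu$ is the unstable manifold of the saddles, continued along the outgoing separatrix, and $d\nu\ne0$ on it. The function $\nu$ is positive on the incoming separatrix, and $\kappa=-\lambda(\zeta)$ at the saddles. Finally, $V_{101}$ is a function of $(E,\zeta)$ that equals $-R_*(\vfi_c(\zeta),\zeta)/\lambda(\zeta)$ at $E=E_c(\zeta)$.
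\end{lemma}

Since $E=E_c$ on the unstable manifold, part (c) gives
\begin{equation}\label{Enu}
|E-E_c(\zeta)|\le C(|\nu|+\mu)\quad\text{in }\cW.
\end{equation}

\begin{lemma}\label{l_pass}
Let $(\Phi_0,z_*)$ be close enough to $(E^0,z^0)$. Then the solution crosses $\Sigma$ before $t_1$, at $\theta=O(1)$. After that it stays close to $\Gamma$, inside $\cW\cap\{\nu>0\}$, until the slow time $\min(\tau_e,\tau_*+\tau_1)$. For a regular level it reaches $\Res$ at $\theta=O(1)$. For a separatrix level, on this time interval
\begin{equation}\label{nut}
\tfrac12\lambda_0\theta-C\le-\ln\nu\le2\lambda_0\theta+C.
\end{equation}
\end{lemma}

\section{Proofs of the main results}\label{s_proof}

Denote $\theta_e=(\tau_e-\tau_*)/\mu$. At arrival, $u=(f(\vfi_e,z_e),z_e,\tau_e)$, and
\begin{equation}\label{Xiu}
2\pi\Xi=f(\vfi_e,z_e)-g_z(\vfi_e,z_*)\cdot(z_e-z_*)+O(|z_e-z_*|^2).
\end{equation}

\subsection{Proofs of Proposition \ref{prop} and Theorem \ref{th1}}

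We use a phase volume argument of a kind that is standard in averaging theory \cite{AKN}. Suppose that every solution starting in a set $\mathcal A$ spends slow time at least $T$ in a set $\mathcal B$ during $0\le\tau\le C$. The flow preserves $dI\,d\vfi\,dz$, so Fubini's theorem gives
\begin{equation}\label{Liou}
\mes\mathcal A\le C\,\mes\mathcal B/T.
\end{equation}

The lower bound on $\tau_e$ follows from Lemma \ref{l_appr}. For the measure estimates we may assume that $s$ is large. Take a solution starting in $\cV(s)$. Between $t_1$ and the moment $\theta=s$ we have $\Phi=\Phi_0+O(1)$ by \eqref{drift}. By \eqref{PhiE}, $\vfi\le\Phi_0+C$ on this interval, while $\vfi(t_1)\ge\Phi_0-C$. Since $\vfi'\ge cp-C\mu$ and $\mu s\le\tau_1$, we get $\int p\,d\theta\le C$. Hence $0<p\le C/s$ during a $\theta$-time at least $s/2$. This layer has volume $O(\mu/s)$, and \eqref{Liou} with $T=\mu s/2$ gives $\mes\cV(s)\le Cs^{-2}$.

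Now consider the solutions of Lemma \ref{l_pass} for a separatrix level. Suppose that $\nu$ becomes less than a small $\eta$ on the time interval of that lemma. As $\kappa$ is bounded, the solution spends the preceding unit of $\theta$-time in $\cW\cap\{0<\nu<C\eta\}$. This set has volume $O(\mu\eta)$. By \eqref{Liou} with $T=\mu$,
\begin{equation}\label{mesnu}
\mes\{\text{initial points for which $\nu$ becomes less than }\eta\}=O(\eta).
\end{equation}
By \eqref{nut}, for the points of $\cV(s)$ one can take $\eta=Ce^{-\lambda_0s/2}$. Under condition E), finitely many neighbourhoods from Lemma \ref{l_pass} cover all levels $(\Phi_0\bmod2\pi,z_*)$. This proves Proposition \ref{prop}.

The first estimate of Theorem \ref{th1} follows from \eqref{drift} and \eqref{Xiu}. It shows that, for large $s$, an error greater than $s\mu$ requires $\theta_e>cs$. Proposition \ref{prop} gives the remaining assertions. \hfill$\square$

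\subsection{Proofs of Theorem \ref{th2} and Theorem \ref{th3}(a),(b)}

Fix a regular or separatrix level, and put
\[
\cG=u-\sum_{j=1}^N\mu^jV_j,\qquad \mathcal U=\cW\cap\{p=0\}.
\]
At $p=0$ the function $\cG$ is the left-hand side of \eqref{unif}. By Lemma \ref{l_far}, $\cG=u_N+O(\Delta_N)$ when the solution crosses $\Sigma$. By Lemma \ref{l_pass}, both the duration of the motion from $\Sigma$ to $\Res$ and the values of $|\ln\nu|$ during it are $O(1+|\ln\nu_e|)$. Integration of \eqref{XV} gives
\begin{equation}\label{rel}
\cG=u_N+O\big(|\mu\ln(\eps\nu_e)|^{N+1}\big)\quad\text{at arrival}.
\end{equation}
Together with \eqref{mesnu}, this is Theorem \ref{th3}(a).

Let the level be regular, so that $\nu=1$. Both sides of \eqref{unif} are then polynomials in $\mu$ and $\eps\ln\eps$. Regard these two quantities, and $\Phi_0,w_0,\vfi_0$, as independent parameters. The map $(\vfi,z,\tau)\mapsto(f,z,\tau)$ is a diffeomorphism for $(\vfi,z)$ near $(\vfi_+,z^0)$. So \eqref{unif} has a unique root there, which depends smoothly on the parameters. By \eqref{rel} it equals $(\vfi_e,z_e,\tau_e)+O(\Delta_N)$.

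Taylor's formula now gives the expansions of Theorem \ref{th2} near the chosen level. The coefficients with $j+2l\le N$ do not change when $N$ is increased. A finite partition of unity in $(\Phi_0,z_*)$ extends the result to a compact set of levels. By Lemma \ref{l_near}(b) and \eqref{rel} with $N=2$, at arrival
\[
u-u(0)=\mu\int_{-\infty}^{\vfi_+}\frac{R_*(\vfi,z_*)\,d\vfi}{\sqrt{2\beta(\Phi_0-f)}}+\eps\ln\eps\,(Q_{01},0,0)+O(\eps).
\]
Substitution into \eqref{Xiu} gives \eqref{Q10} and \eqref{Q01}. Theorem \ref{th2} is proved.

For Theorem \ref{th3}(b), take $N=1$ in \eqref{rel}. At the saddle $g_\vfi=-1$, so $R_*=(\Dr g(\vfi_c),\Dr z,1)$ there. By \eqref{drift} and \eqref{nut}, $z_e-z_*=O(\mu(1+|\ln\nu_e|))$. Lemma \ref{l_near}(c) and \eqref{Enu} therefore give
\[
u-u(0)=-\frac{\mu\ln\nu_e}{\lambda}\,\big(\Dr g(\vfi_c),\Dr z,1\big)\Big|_{z=z_*}+O(\mu+\mu^2\ln^2\nu_e)
\]
at arrival. Now \eqref{log} follows from \eqref{Xiu}. \hfill$\square$

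\subsection{Proof of Theorem \ref{th3}(c)}

Call a point with $p=0$, $(\vfi,z)\in\mathcal U$, $\nu\ge\eps^r$ and $\cG=u_N$ a root. We show that every root is near a crossing of $\Res$ by our solution, and that some root is near the first crossing.

Discard the initial points with $\nu_e<2\eps^r$. Discard also those whose solutions, at some $\tau\le\tau_*+\tau_1$, pass a point of $\cW$ with $|p|\le\eps^{2r}$ and $|p'|\le\eps^r$. As $p''$ is bounded, such a solution stays in the layer $|p|\le C\eps^{2r}$ during the $\theta$-time $\eps^r$. By \eqref{Liou} and \eqref{mesnu}, the discarded measure is $O(\eps^r)$.

On $\Sigma\times\R_\tau$ the map $\cG$ is $C^1$-close to the coordinate map $(E,\zeta,\tau)$, so its inverse has a bounded Lipschitz constant. Our solution crosses $\Sigma$ with $\cG=u_N+o(\mu^N)$. Consider trajectory arcs in $\cW$ that start on $\Sigma$ and last at most $(2r/\lambda_0)|\ln\eps|+C$. They have two properties.
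\begin{enumerate}[label=(\roman*)]
\item By \eqref{XV}, $\cG$ changes along such an arc by $o(\mu^N)$.
\item Let another trajectory start on $\Sigma$ with a value of $\cG$ that differs by $O(\mu^N)$. By Gronwall's inequality, at equal times it stays within $\Delta=\mu^{N-n_r}$ of the arc. The number $n_r$ depends on $r$, $\lambda_0$ and the Lipschitz constant of $X$ near $\Gamma$, but not on $N$.
\end{enumerate}
By \eqref{nut}, the arc of our solution from $\Sigma$ to arrival is of this kind. Take $N$ so large that $\Delta\le\eps^{3r}$.

Let a root have the time $\hat\theta$. At the root, $(E,\zeta)=(\Phi_0,z_*)+o(1)$. Follow the trajectory of $X$ backwards from it. During a time $O(|\ln\eps|)$ the values $E,\zeta$ change by $o(1)$, and $\nu$ stays positive. The trajectory either starts near the saddle or comes there along $\Gamma$ in bounded time. There $\ln\nu$ grows at a rate at least $\lambda_0/2$, so the trajectory leaves within the time $(2r/\lambda_0)|\ln\eps|+C$. It can leave only along one of the two stable separatrices, and $\nu>0$ selects the one in $\Gamma$. Thus it reaches $\Sigma$.

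By (i) and (ii), our solution is within $\Delta$ of the root at $\theta=\hat\theta$. Then $|p|\le\Delta$ and $|p'|>\eps^r$, so $p$ has a zero within $2\Delta\eps^{-r}$ of $\hat\theta$. Hence every root satisfies $\hat\theta\ge\theta_e-2\Delta\eps^{-r}$.

Next let $|v-u_N|\le\mu^N$, and take the trajectory that crosses $\Sigma$ with $\cG=v$. By (ii), it crosses $p=0$ transversally within $2\Delta\eps^{-r}$ of the time $\theta_e$. The crossing point $\Pi(v)$ depends continuously on $v$, and $\nu\ge\eps^r$ there. By (i), the map $v\mapsto u_N+v-\cG(\Pi(v))$ takes the ball $|v-u_N|\le\mu^N$ into itself. Brouwer's theorem gives a fixed point, and hence a root with $\hat\theta\le\theta_e+2\Delta\eps^{-r}$.

The set of roots is compact. A root with the least time satisfies $|\hat\theta-\theta_e|\le2\Delta\eps^{-r}$ and lies within $\Delta$ of our solution. So it differs from $(\vfi_e,z_e,\tau_e)$ by $O(\eps^{2r})$. \hfill$\square$

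\section{Numerical comparison and examples}\label{s_ex}

\subsection{The first correction}

The numerical test in \cite{GNO} uses $H=y+\frac12(I-x^2)^2+\eps(\frac12+I)\sin\vfi$, with the resonance at $x=1$. There $\beta=2$, $\gamma=-\frac12$, $g=\frac34\sin\vfi$ and $\Dr g=g/3$. All levels are regular. Write $g=\hat g(f)$. The Bessel series for Kepler's equation gives
\[
\hat g(E)=\sum_{k\ge1}(-1)^{k+1}\frac2k\,J_k(3k/4)\sin kE.
\]
Taking $f$ as the variable in \eqref{Q10} and integrating by parts, we get
\[
Q_{10}(E)=\frac5{12}\int_0^\infty\frac{\hat g(E-s)}{s^{1/2}}\,ds+\frac1{24}\int_0^\infty\frac{(\hat g(E)-\hat g(E-s))^2}{s^{3/2}}\,ds.
\]
This function has a positive average. Formula \eqref{Q01} gives $Q_{01}=11/256$. So both corrections are really present.

An approximate summation of the Fourier series gives $0.062$ for the root mean square of $Q_{10}/2\pi$. The ten root mean square errors in Table 1 of \cite{GNO}, divided by $\sqrt\eps$, lie between $0.0615$ and $0.0629$. This comparison is only a check and is not used in the proofs.

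\subsection{The logarithm at the far end of a loop}\label{s_exlog}

Let $H=y+\frac12(I-x)^2+\eps g(\vfi,x)$ with $\langle g\rangle=0$, and let $D_0$ be a small cube in $\{I>x\}$. Then $\alpha=b=1$, $\Dr=\p_x$, $x_*=I_0$, and
\[
\Phi=\vfi+g+\frac{(I-x)^2}{2\eps},\qquad\dot\Phi=\eps g_x.
\]
We have $|\p\Phi_0/\p x_0|\asymp1/\eps$. So the initial points for which $\Phi_0\bmod2\pi$ lies in an interval of length $\eta$, which may depend on $I_0$, have measure $\asymp\eta$.

Take $g=x\sin\vfi$ and $I_0$ near $2$. The genericity condition of \cite{GNO} holds. Consider the initial points with $\eps^{1/4}\le\Phi_0-E_c(x_*)\le2\eps^{1/4}$. By \eqref{drift}, $E-E_c\asymp\eps^{1/4}$ in $\cW$ while $\theta\le\ln^2\eps$. By \eqref{Enu} and \eqref{nut}, the solution arrives at $\theta_e=O(|\ln\eps|)$. At arrival $f>E_c$, so $\vfi_e$ is not near $\vfi_c$. Hence $\vfi_e=\vfi_++O(\eps^{1/4})$ and $\nu_e\asymp\eps^{1/4}$, where $\vfi_+$ is the end of the loop for $x=x_*$. Since $\Dr g=g/x$ and $g(\vfi_+)-g(\vfi_c)=\vfi_c-\vfi_+$, formula \eqref{log} gives
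\[
2\pi\Xi-\Phi_0=\frac{\vfi_+-\vfi_c}{4\lambda x_*}\,\sqrt\eps\,|\ln\eps|+O(\sqrt\eps).
\]
This holds on a set of measure $\asymp\eps^{1/4}$, on which $\vfi_e$ is far from all maxima of $f$.

\subsection{Sharpness of Theorem \ref{th1} without genericity}

In the same Hamiltonian take $g=g_0(\vfi)+xg_1(\vfi)$ and $I_0$ near $0$. Let $f_0=\vfi+g_0$ equal $E^0$ on a segment $\mathcal I$ and at a point $\vfi_+$ to the right of it. Let $f_0<E^0$ elsewhere to the left of $\vfi_+$, and let $\p_\vfi f_0(\vfi_+)>0$. Let $g_1=0$ near $\mathcal I$ and $g_1(\vfi_+)\ne0$.

Suppose that $C\le s\le c\eps^{-1/4}$ and $s^{-2}\le\Phi_0-E^0\le2s^{-2}$. The solution enters a fixed neighbourhood of $\mathcal I$ at $\theta=O(1)$, with $\Phi=\Phi_0+O(\mu)$. There $\Phi=p^2/2+f_0$ is conserved, so the crossing takes a $\theta$-time $\asymp s$. After a further bounded time the solution arrives near $\vfi_+$, still with $\Phi=\Phi_0+O(\mu)$. Therefore
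\[
2\pi\Xi-\Phi_0=-(\tau_e-\tau_*)\,g_1(\vfi_e)+O(\mu).
\]
The error is $\asymp s\sqrt\eps$ on a set of measure $\asymp s^{-2}$.

\section{Proofs of the preliminary estimates}\label{s_lem}

\subsection{Proof of Lemma \ref{l_appr}}

Let $S$ be periodic in $\vfi$ with $S_\vfi=R_0$, and put $\hat u=u-\eps S/\omega_0$. While the solution is in $G'$ and $p\ge p_0$,
\[
\hat u-u=O(\eps/\rho),\qquad \frac{d\hat u}{dt}=\eps(R-R_0)-\eps^2Y(S/\omega_0)=O(\eps^2/\rho^2).
\]
Write the last component of $\hat u$ as $\tau+\mu\hat p$. Then $\hat p=p+O(1/p)$ and $\hat p'=-1+O(p^{-2})$. For large $p_0$ this gives $\hat p\asymp p$ and $\hat p'\le-1/2$. Hence $\int p^{-2}d\theta=O(1)$. As $\hat u'=O(\mu p^{-2})$, we get $u-u(0)=O(\mu)$, and in particular $\theta=-p+O(1)$. So the solution follows the averaged arc within $O(\mu)$ and reaches $p=p_0$ without leaving $G'$.

After $t_1$ we use $u'=O(\mu)$, which gives \eqref{drift}. It shows that $(\rho,\zeta)$ stays within $O(\mu+\tau_1)$ of $(0,z_*)$, and hence in $G'$. \hfill$\square$

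\subsection{Proof of Lemma \ref{l_far}}

In Steps 1 and 2, smooth means smooth in $(\rho,\zeta,\vfi)$ up to $\rho=0$ and periodic in $\vfi$. We treat $\ln\rho$ as an indeterminate whose derivative is $1/\rho$.

\medskip
\emph{Step 1. The outer series.} Expand $Y=\sum\eps^jY_j$ and $R=\sum\eps^jR_j$. The formal equation $(\omega_0\p_\vfi+\eps Y)\sum_{k\ge1}\eps^kU_k=\eps R$ means that
\begin{equation}\label{hom}
\omega_0\,\p_\vfi U_{k+1}=R_k-\sum_{j=0}^{k-1}Y_jU_{k-j},\qquad k\ge0.
\end{equation}
We solve it with $U_k$ in the class $\cO_k$ of expressions
\[
\rho^{1-2k}\chi_0+\sum_{l=1}^k\rho^{2l-2k}\chi_l\ln^l\rho,\qquad\chi_l\text{ smooth}.
\]
Note that $\cO_k\subset\rho^{-2}\cO_k\subset\cO_{k+1}$ and $Y_j\cO_k\subset\rho^{-1}\cO_k$.

Write $U_k=\bar U_k+\tilde U_k$, where $\bar U_k=\langle U_k\rangle$. Since $\langle R_0\rangle=0$, equation \eqref{hom} for $k=0$ gives $\tilde U_1\in\cO_1$, without a logarithm. Suppose that $U_1,\dots,U_{k-1}$ and $\tilde U_k$ are known and have degree at most $k-1$ in $\ln\rho$. We have $\langle Y_0\bar U_k\rangle=-\p_\rho\bar U_k$. So the right-hand side of \eqref{hom} has zero average exactly when $\p_\rho\bar U_k$ equals a known element of $\rho^{-1}\cO_k$ of degree at most $k-1$.

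This element is a sum of terms $\rho^m\chi\ln^l\rho$ with $m\le-2$ and $l\le k-1$. By Taylor's formula,
\[
\rho^m\chi=\chi_*(\zeta)/\rho+\p_\rho(\rho^{m+1}\hat\chi)
\]
with smooth $\chi_*,\hat\chi$. Repeated integration by parts then gives a primitive of $\rho^m\chi\ln^l\rho$. It is a combination, with smooth coefficients, of $\rho^{m+1}\ln^i\rho$ for $i\le l$ and $\ln^i\rho$ for $i\le l+1$. Thus we can take $\bar U_k\in\cO_k$. Now \eqref{hom} gives $\tilde U_{k+1}\in\rho^{-2}\cO_k$, and the induction continues.

\medskip
\emph{Step 2. Summation.} Put $\delta=\eps/\rho^2=p^{-2}$. By Step 1,
\[
\sum_k\eps^kU_k=\rho\,\Psi_0+\sum_{l\ge1}(\eps\ln\rho)^l\,\Psi_l.
\]
Here the $\Psi_l$ are formal power series in $\delta$ with smooth coefficients, and $\Psi_0$ has no constant term. By Borel's lemma they are the Taylor series of smooth functions $\Psi_l(\rho,\zeta,\vfi,\delta)$. Fix such functions, put $M=N+3$, and let
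\[
U=\rho\,\Psi_0+\sum_{l=1}^M(\eps\ln\rho)^l\,\Psi_l.
\]
In the variables $(\rho,\zeta,\vfi,\delta)$, with $\eps=\delta\rho^2$,
\[
\frac d{dt}=\rho\big(\Omega\,\p_\vfi+\delta\rho\,Y-2\delta^2(Y\rho)\,\p_\delta\big),\qquad \frac d{dt}(\eps\ln\rho)=\delta^2\rho^3\,Y\rho.
\]
Consequently
\begin{equation}\label{resid}
\eps R-\dot U=\rho^2r_0+\rho\sum_{l=1}^M(\eps\ln\rho)^l\,r_l,
\end{equation}
where the $r_l$ are smooth in these variables. For $l<M$ they do not depend on $M$, and their Taylor series in $\delta$ vanish by \eqref{hom}.

\medskip
\emph{Step 3. Removal of the residual.} Along the backward trajectory of $X_0$ from $(p,\vfi,\zeta)$, the value $p_s$ of $p$ at the phase $\vfi-s$ satisfies
\[
p_s^2=p^2+2\beta^{-1}\big(s+g(\vfi)-g(\vfi-s)\big).
\]
Let $\mathcal P$ be the set of points for which $p_s>p_0/2$ for all $s\ge0$. It is invariant under the backward flow. For large $p_0$ it contains $\{p\ge p_0\}$, and $p_s^2\asymp p^2+s$ on it. Let $\mathcal S$ be the class of smooth functions on $\mathcal P$, periodic in $\vfi$, that decay with all derivatives faster than any power of $p$. The fields $X_i$ preserve $\mathcal S$. So does the operator
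\[
\chi\mapsto\int_0^\infty\chi(p_s,\vfi-s,\zeta)\,\frac{ds}{\beta p_s},
\]
because all derivatives of $p_s$ are $O(p_s)$. This operator is a right inverse of $X_0$.

Substitute $\rho=\mu p$, $\delta=p^{-2}$ and $\ln\rho=\frac12\ln\eps+\ln p$ into \eqref{resid}. For $l<M$, expand $r_l$ in its first argument. The coefficients and the remainders are flat at $\delta=0$. Therefore
\[
(u-U)'=\sum_{j=1}^N\mu^jF_j+O(\Delta_Np^{-2}),
\]
where $F_j$ is a polynomial in $\ln\eps$ of degree at most $j/2$ with coefficients in $\mathcal S$. The term $l=M$ is included in the remainder, since it is $O(\mu^{2M-1}|\ln\eps|^M)$ and $p=O(1/\mu)$.

Solve successively
\[
X_0\hat W_j=F_j-\sum_{i=1}^{j-1}X_i\hat W_{j-i}
\]
in the same class of polynomials. Then $(u-U-\sum_{j\le N}\mu^j\hat W_j)'=O(\Delta_Np^{-2})$. By Lemma \ref{l_appr}, the integral of the right-hand side is $O(\Delta_N)$.

At $t=0$ we have $p\asymp1/\mu$. There the $\hat W_j$ are smaller than any power of $\mu$, and $U=\sum_{k\le N/2}\eps^kU_k+O(\mu^{N+1})$. For bounded $p$, expand $U$ in powers of $\mu$, with coefficients polynomial in $\ln\eps$. Let $W_j$ be the coefficient of $\mu^j$ plus $\hat W_j$. This gives the first assertion of the lemma. By construction, $X\sum\mu^jW_j=\mu R$ as a formal series.

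\medskip
\emph{Step 4. The first coefficients.} We have $X_0W_1=R_*$, and $W_1=p\,\Psi_0(0,\zeta,\vfi,p^{-2})+\hat W_1$ tends to zero as $p\to\infty$. This gives the formula for $W_1$, including the convergence of the integral.

The coefficient of $\ln\eps$ in $W_2$ is a first integral of $X_0$. As $p\to\infty$ it tends to $\frac12\Psi_1|_{\rho=\delta=0}$, which is half of the coefficient of $1/\rho$ in the expansion of $\p_\rho\bar U_1$. This limit depends only on $\zeta$, so the first integral equals it. By \eqref{hom} and an integration by parts in $\vfi$,
\[
\p_\rho\bar U_1+\langle R_1\rangle=\langle h_I\,\p_\vfi\tilde U_1-h_\vfi\,\p_I\tilde U_1\rangle=\p_I\frac{\langle hR_0\rangle}{\omega_0}.
\]
The fraction equals $e(\zeta)/\rho$ plus a smooth function, where
\[
e=\frac{\langle gR_*\rangle}{\alpha}=\Big(\frac1{2b}\,\Dr\frac{b\langle g^2\rangle}{\alpha},\ 0,\ 0\Big).
\]
Further, $\p_I(e/\rho)=e_\zeta\,\zeta_I/\rho-e\,\rho_I/\rho^2$. Differentiation of $L\rho=-1$ in $I$ gives $\p_\rho\rho_I=\{\rho,\omega_0\}=\rho\{\rho,\Omega\}$, which vanishes on $\Res$. So the second term does not contribute to the coefficient of $1/\rho$. The first contributes $b^{-1}\Dr e$. Half of this is $(Q_{01},0,0)$. \hfill$\square$

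\subsection{Proof of Lemma \ref{l_near}}

Expand $R|_{\rho=\mu p,\,\eps=\mu^2}=\sum\mu^iR^{(i)}$. For a regular level, take a flow box of $X_0$ around $\Gamma$ as $\cW$. Solve $X_0V_j=R^{(j-1)}-\sum_{i=1}^{j-1}X_iV_{j-i}$ with $V_j=W_j$ on $\Sigma$. This gives (a) and (b).

Let the level be a separatrix level. Each of the finitely many steps below loses finitely many derivatives and may reduce the neighbourhood of $\Gamma$. In this proof, smooth means of class $C^d$ with $d$ as large as required.

\medskip
\emph{Step 1. The function $\nu$.} Near the saddle put
\[
\xi=\operatorname{sgn}(\vfi-\vfi_c)\sqrt{E_c-f},\qquad A=\sqrt{\beta/2}\;p-\xi,\qquad B=\sqrt{\beta/2}\;p+\xi.
\]
Then $(A,B,\zeta)$ are smooth coordinates, and
\[
E-E_c=AB,\qquad X_0=\hat\lambda\,(B\p_B-A\p_A),\qquad\hat\lambda=\sqrt{2\beta}\,\xi_\vfi.
\]
At the saddles $\hat\lambda=\lambda$. The arc $\Gamma$ enters along $\{B=0,A>0\}$ and leaves along $\{A=0,B>0\}$.

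We use the centre-unstable manifold theorem \cite{Kel} in the following form. Let an equilibrium of a $C^\infty$ vector field have one simple negative eigenvalue, while the others have non-negative real parts. Then, for every finite $d$, there is a locally invariant $C^d$ hypersurface through it, transversal to the contracting direction. It contains all points whose backward trajectories stay in a small neighbourhood of the equilibrium.

Apply this at the saddle to \eqref{inner} supplemented with $\mu'=0$. We get a hypersurface $A=A^u(B,\zeta,\mu)$ with $A^u|_{\mu=0}=0$. Put $\nu=A-A^u$. By invariance, $X\nu=\kappa\nu$ with a smooth $\kappa$, and $\kappa|_{\mu=0}=-\hat\lambda$. Extend $\kappa$ smoothly to flow boxes around the two remaining parts of $\Gamma$, and extend $\nu$ by solving $X\nu=\kappa\nu$. Along the incoming part $\nu>0$. So we can modify $\nu$ there, keeping it positive, to make it equal to $1$ near $\Sigma$. We then redefine $\kappa=X\nu/\nu$ on that part. Write $\kappa=\kappa_0+\mu\kappa_1+\dots$.

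\medskip
\emph{Step 2. The linear equation.} For every smooth $F$ there are smooth functions $\chi$ and $q=q(E,\zeta)$ such that
\begin{equation}\label{coh}
X_0\chi+\kappa_0q=F\quad\text{near }\Gamma.
\end{equation}
Near a saddle this is a known fact \cite{GS,CV}. We include a proof in finite smoothness.

Near the saddle the equation reads $(B\p_B-A\p_A)\chi-q=F/\hat\lambda$. Omitting the parameter $\zeta$, Taylor's formula gives, for any $d$,
\[
F/\hat\lambda=\sum_{j<d}(AB)^j\big(c_j+Aa_j(A)+Bb_j(B)\big)+(AB)^d\hat F(A,B).
\]
On a square $|A|,|B|\le\eta$, a solution is $q=-\sum_{j<d}c_j(E-E_c)^j$ and
\[
\chi=\sum_{j<d}(AB)^j\Big(\int_0^Bb_j-\int_0^Aa_j\Big)+(AB)^d\int_A^{\eta\operatorname{sgn}A}\hat F\Big(s,\frac{AB}s\Big)\frac{ds}s.
\]
The derivatives of order $i$ of the last integral are $O(|A|^{-i}(1+|\ln|A||))$. So the last term, set equal to zero at $A=0$, is of class $C^{d-1}$. The function $q$ is already defined near all of $\Gamma$. We extend $\chi$ to the two flow boxes by integrating \eqref{coh}. Note that $q|_{E=E_c}$ is the value of $-F/\lambda$ at the saddle.

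\medskip
\emph{Step 3. Iteration.} Let $\ell$ stand for $\ln\nu$. On polynomials in $\ell$, the field $X$ acts as $X+\kappa\p_\ell=\sum\mu^i\mathcal X_i$. The operators $\mathcal X_i$ do not raise the degree. By \eqref{coh},
\[
\mathcal X_0\Big(\chi\,\ell^m+\frac{q\,\ell^{m+1}}{m+1}\Big)=F\ell^m+m\kappa_0\chi\,\ell^{m-1}.
\]
So every polynomial of degree $m$ is the image under $\mathcal X_0$ of a polynomial of degree at most $m+1$. By adding a function of $(E,\zeta)$, we can prescribe the values of the latter on $\Sigma$ at $\ell=0$. Solve successively
\[
\mathcal X_0V_j=R^{(j-1)}-\sum_{i=1}^{j-1}\mathcal X_iV_{j-i},\qquad V_j|_{\Sigma,\ \ell=0}=W_j.
\]
Give $\ell$ the weight $1$ and $\ln\eps$ the weight $2$. By induction the right-hand side has weight at most $j-1$. Since $W_j$ has weight at most $j$, so does $V_j$. Taylor's formula in $\mu$ now gives \eqref{XV}. Finally, $V_{101}$ is the function $q$ for $F=R_*$, which completes (c). \hfill$\square$

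\subsection{Proof of Lemma \ref{l_pass}}

For $t\le t_1$ the phase increases, and $(\Phi,\zeta)=(\Phi_0,z_*)+O(\mu)$. By \eqref{PhiE}, $\vfi<\vfi_1$ at $t=0$. At $t_1$ we have $p=p_0$, and $(E,\zeta)$ is close to $(E^0,z^0)$. So $\vfi(t_1)>\vfi_1$ by the choice of $\vfi_1$. When $\vfi=\vfi_1$, estimates \eqref{PhiE} give $p=O(1)$ and $E=\Phi_0+O(\mu)$. Thus the solution crosses $\Sigma$ near $\Gamma$, at $\theta=O(1)$.

While the solution is in $\cW$ and $\tau\le\min(\tau_e,\tau_*+\tau_1)$, we have $p\ge0$. By \eqref{drift}, also $(E,\zeta)=(\Phi_0,z_*)+O(\mu+\tau_1)$. The solution cannot return across $\Sigma$, where $\vfi'>0$. The points of $\cW$ with $p\ge0$, $\vfi\ge\vfi_1$ and $(E,\zeta)=(E^0,z^0)$ form exactly $\Gamma$. Hence, for small $\tau_1$, the solution stays close to $\Gamma$ and does not leave $\cW$. It has $\nu=\exp\int\kappa\,d\theta>0$, where the integral is taken from $\Sigma$.

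Away from the saddle, $X_0$ does not vanish on $\Gamma$ and is directed towards the right end of $\Gamma$. At that end it is transversal to $p=0$. So the solution spends a bounded time outside any fixed small neighbourhood of the saddle. For a regular level this gives $\theta_e=O(1)$. For a separatrix level, choose the neighbourhood so that $-2\lambda_0\le\kappa\le-\lambda_0/2$ in it. This gives \eqref{nut}. \hfill$\square$

\end{document}
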